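\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\pf}[1]{\noindent{\bf Proof#1: }}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Optimal differential approximations to the\\ smoothed Wigner calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Athanassoulis, Mauser and Paul showed that multiplication by a potential acts on smoothed Wigner transforms as a differential operator of order $N$, up to a uniform relative error $O(\eps^{(N+1)/2})$, if the Fourier transform of the potential decays fast enough.

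We determine the error up to constant factors, for every tempered Weyl symbol, every $L^p$ norm, all smoothing parameters and every $\eps>0$. The lower bound holds for all differential operators of order $N$. For potentials the error is a modulus of smoothness, and the rate above holds if and only if the derivatives of order $N+1$ are bounded. The smoothed Wigner equation is treated in the same way.

As $N\to\infty$, the expansion converges for all symbols exactly when the smoothing is at least that of the Husimi transform. We give a modified expansion which always converges, together with its sharp error constant for potentials and Hilbert--Schmidt data.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

A phase-space description of a wave problem is most useful when the operators of the problem act on the phase-space density as differential operators, at least approximately. For the Wigner transform (WT) of general $L^2$ data, such approximations hold only weakly. It was found in \cite{AMP} that for the smoothed Wigner transform (SWT) they can hold uniformly. That paper gives sufficient conditions, for multiplication operators. We give necessary and sufficient conditions, for all Weyl operators.

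We keep the normalizations of \cite{AMP}. For $\eps,\sigma_x,\sigma_k>0$ put
\[
h=\sqrt{\eps/4\pi},\qquad \mu=\sigma_x\sigma_k,\qquad \lambda=\sqrt{\sigma_x/\sigma_k}.
\]
The WT is the function of $z=(x,k)\in\R^{2n}$ given by
\[
W^\eps[f,g](x,k)=\int_{\R^n}e^{-2\pi ik\cdot y}f\Big(x+\frac{\eps y}2\Big)\bar g\Big(x-\frac{\eps y}2\Big)dy .
\]
Let $\Phi$ be convolution with the centred Gaussian probability density of variance $h^2\sigma_x^2$ in each $x_j$ and $h^2\sigma_k^2$ in each $k_j$. The SWT is $\tilde W^\eps=\Phi W^\eps$, and $\tilde W^\eps[f]$ stands for $\tilde W^\eps[f,f]$. The critical value $\mu=1$ gives the Husimi transform. A symbol $L\in\Sc'(\R^{2n})$ defines the Weyl operator $\Op(L):\Sc\to\Sc'$ by $\langle\Op(L)f,g\rangle=\int L\,W^\eps[f,g]$.

\subsection{Approximations of finite order}

Formal expansion of $\tilde W^\eps[\Op(L)f,f]$ leads to $P_N\tilde W^\eps[f]$, where $N\ge0$ and
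\begin{equation}\label{PN}
P_N=\sum_{|\alpha|\le N}\frac{h^{2|\alpha|}}{\alpha!}(Y^\alpha\Phi L)\,\partial_z^\alpha,
\qquad
Y=(\sigma_x^2\nabla_x-i\nabla_k,\ \sigma_k^2\nabla_k+i\nabla_x).
\end{equation}
We compare $P_N$ with the whole class $\mathcal D_N$ of operators $Q=\sum_{|\alpha|\le N}c_\alpha(z)\partial^\alpha$ with measurable coefficients, which may depend on $L$ and $\eps$ in any way. For $1\le p\le\infty$ the error of $Q$ is
\begin{equation}\label{Ep}
E_p(L,Q)=\eps^{n-n/p}\sup_{f\in\Sc,\ \|f\|_2\le1}
\big\|\tilde W^\eps[\Op(L)f,f]-Q\tilde W^\eps[f]\big\|_{L^p(\R^{2n})}.
\end{equation}
The prefactor accounts for the size of $\tilde W^\eps[f]$ itself.

For $L=V(x)$, (\ref{PN}) is the operator of \cite[Theorem 1.6]{AMP}, and that theorem states
\begin{equation}\label{old}
E_\infty(V,P_N)=O(\eps^{(N+1)/2}).
\end{equation}
Its hypotheses include $\sigma_x^2\le2$, a restriction on the singularities of $\hat V$, and the decay $|\hat V(S)|\le C|S|^{-M}$ at infinity with $M>N+n+1$ and $M\ge N(n+\frac12)+n-\frac12$.

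To describe the true error we split the symbol at the scale of the smoothing. Fix a real, even $\chi\in C_c^\infty(\R^{2n})$ equal to $1$ on the unit ball. With $D=-i\nabla$, put
\[
L_\lo=\chi(h\lambda D_x,h\lambda^{-1}D_k)L,\qquad L_\hi=L-L_\lo .
\]
Let $\varphi_z$ be the normalized coherent state whose WT is the Gaussian centred at $z$ with variances $h^2\lambda^2$ in $x$ and $h^2\lambda^{-2}$ in $k$. For $2\le r\le\infty$ set
\[
\|L\|_{(r)}=\eps^{-n/r}\sup_{f\in\Sc,\ \|f\|_2\le1}\big\|\langle\Op(L)f,\varphi_z\rangle\big\|_{L^r(dz)} .
\]
Thus $\|L\|_{(2)}$ is the norm of $\Op(L)$ on $L^2$, and $\|L\|_{(\infty)}=\sup_z\|\Op(\bar L)\varphi_z\|_2$. Throughout, $r$ is tied to $p$ by $\frac1r=\max\{\frac1p-\frac12,0\}$, and the quantities we compare may be infinite.

\begin{theorem}[The error of finite-order approximations]\label{T1}
Let $N\ge0$, $1\le p\le\infty$ and $\sigma_x,\sigma_k>0$. Put
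\begin{equation}\label{Kp}
\K_p(L)=h^{N+1}\max_{|\beta|=N+1}\|Y^\beta L_\lo\|_\infty+\|L_\hi\|_{(r)} .
\end{equation}
There is a constant $C$ such that, for all $\eps>0$ and all $L\in\Sc'(\R^{2n})$,
\[
C^{-1}\K_p(L)\le\inf_{Q\in\mathcal D_N}E_p(L,Q)\le E_p(L,P_N)\le C\,\K_p(L).
\]
\end{theorem}

We write $\asymp$ for two-sided bounds with constants independent of $\eps$ and of the symbol. For potentials, $\K_p$ is a classical quantity. Let $\mathcal P_N$ be the polynomials of degree at most $N$, and define the moduli of smoothness
\[
\omega_\rho(V,h)=\sup_{x\in\R^n}\ \inf_{P\in\mathcal P_N}\|V(x+h\,\cdot)-P\|_{L^\rho([0,1]^n)},\qquad\rho=2,\infty,
\]
with $\omega_\rho=\infty$ if $V\notin L^\rho_{loc}$.

\begin{theorem}[Potentials]\label{T2}
For $V\in\Sc'(\R^n)$,
\[
\K_1(V)\asymp\omega_\infty(V,h),\qquad\qquad \K_p(V)\asymp\omega_2(V,h)\quad(2\le p\le\infty).
\]
For $1<p<2$ one has $C^{-1}\omega_2(V,h)\le\K_p(V)\le C\omega_\infty(V,h)$.
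\end{theorem}

We can now say which symbols give which rate. Let $\Lambda_N^{N+1}$ consist of the $L\in\Sc'$ with $Y^\beta L\in L^\infty$ for all $|\beta|=N+1$. For $0<s<N+1$ let $\Lambda_N^s=\Lambda_N^{N+1}+\mathcal C^s$, where $\mathcal C^s=B^s_{\infty,\infty}(\R^{2n})$ is the H\"older--Zygmund space.

\begin{theorem}[Semiclassical rates]\label{T3}
Let $L\in\Sc'(\R^{2n})$ be independent of $\eps$. Let $1\le p\le\infty$ and $0<s\le N+1$, and let $\eps\to0$.
\begin{itemize}
\item[(a)] If $\inf_{Q\in\mathcal D_N}E_p(L,Q)=O(\eps^{s/2})$, then $L\in\Lambda_N^s$.
\item[(b)] If $L\in\Lambda_N^s$, and either $s>n$ or $L=V(x)$, then $E_p(L,P_N)=O(\eps^{s/2})$.
\item[(c)] The condition $s>n$ is sharp. For any sequence $\eps_j\to0$ there is a real $L$, bounded and continuous with its derivatives up to order $n$, such that $E_p(L,Q)=\infty$ at every $\eps_j$, for every $p$ and every differential operator $Q$.
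\item[(d)] If $\liminf\eps^{-(N+1)/2}\inf_{Q\in\mathcal D_N}E_p(L,Q)=0$, then $L$ is a polynomial and $E_p(L,P_N)=0$ for all $\eps$.
\end{itemize}
In particular, for any $\sigma_x,\sigma_k>0$, the estimate (\ref{old}) holds if and only if all derivatives of $V$ of order $N+1$ belong to $L^\infty$.
\end{theorem}

The formal series behind (\ref{PN}) is known. It is Mizrahi's product \cite{Miz} for $\mu=1$, and in general the star product of the Cahill--Glauber ordering \cite{CG,Sol}. Apart from \cite{AMP}, the closest estimates are those of Tataru \cite{Tat}. He obtained remainders of order $\eps^{s/2}$ for conjugation by the FBI transform, which underlies the case $\mu=1$, with symbols that are $C^s$ in $x$ and smooth in $k$. For products of Toeplitz operators, remainder bounds with few derivatives are proved in \cite{CP}. These results bound the remainder of a given symbol from above. Theorem \ref{T1} matches the upper bound for each symbol and each $\eps$; in approximation theory this is called a strong converse inequality \cite{DI}. Splitting a symbol into a regular part and a small part, and measuring it by local distances, are familiar from the theory of Hankel operators, see \cite{HV}.

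\subsection{The smoothed Wigner equation}

If $H$ is real and $\frac{i\eps}{2\pi}\partial_tu=\Op(H)u$, then
\begin{equation}\label{SW}
\partial_t\tilde W^\eps[u]=h^{-2}\im\tilde W^\eps[\Op(H)u,u].
\end{equation}
Taking the imaginary part produces cancellations, so a separate lower bound is needed. Define $E'_p(H,Q)$ by (\ref{Ep}) with $\im\tilde W^\eps[\Op(H)f,f]$ as the first term. Define $\K'_p(H)$ by (\ref{Kp}) with $\im Y^\beta H_\lo$ in place of $Y^\beta H_\lo$.

\begin{theorem}[Finite-order smoothed Wigner equations]\label{T4}
For real $H\in\Sc'(\R^{2n})$ and $1\le p\le\infty$,
\[
\inf_{Q\in\mathcal D_N}E'_p(H,Q)\asymp E'_p(H,\im P_N)\asymp\K'_p(H).
\]
\end{theorem}

\begin{corollary}[Schr\"odinger equation]\label{Cor}
Let $H=\frac12|k|^2+V(x)$ with $V\in\Sc'$ real. Let $\rho_N=h^{-2}\inf_{Q\in\mathcal D_N}E'_1(H,Q)$ be the least $L^1$ residual with which (\ref{SW}) can be replaced by a differential equation of order $N$. If $N\ge2$, then $\rho_N\asymp h^{-2}\omega_\infty(V,h)$. On the other hand $\liminf_{\eps\to0}\rho_1>0$, unless the Hessian of $V$ is the constant matrix $(\sigma_k/\sigma_x)^2I$.
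\end{corollary}

So an approximation by a Liouville equation with small strong residual requires, in general, a restriction on the data; compare the Sobolev hypotheses on the WT in \cite{AP}. Our statements concern residuals. We make no claim about well-posedness of the truncated equations.

\subsection{Approximations of high order}

The constants above depend on $N$. We now fix $\eps$ and let $N$ grow.

\begin{theorem}[Convergence and critical smoothing]\label{T5}\
\begin{itemize}
\item[(a)] Let $\sigma_x\sigma_k\ge1$. For all $L\in\Sc'(\R^{2n})$ and $f,g\in\Sc$, $P_N\tilde W^\eps[f,g]\to\tilde W^\eps[\Op(L)f,g]$ locally uniformly, faster than any power of $1/N$.
\item[(b)] Let $\sigma_x\sigma_k<1$ and $V\in\Sc'(\R^n)$. Suppose that at one point $z$ the sequence $P_N\tilde W^\eps[f](z)$ is bounded for each $f\in\Sc$. Then $V$ is an entire function.
\end{itemize}
\end{theorem}

For $\mu=1$, convergence was proved for large classes of operators by Appleby \cite{App}; see also \cite{AJN}. The product of two smoothed Schwartz symbols is discussed in \cite{Sol}. Part (b) concerns the sub-critical range advocated in \cite{AMP}, and applies for instance to every nonzero $V\in C_c^\infty$.

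The divergence can be removed. Put
\[
\nu_x=\tfrac12(\sigma_x^2+\sigma_k^{-2}),\qquad \nu_k=\tfrac12(\sigma_k^2+\sigma_x^{-2}),\qquad
\Gamma=\tfrac12(\sigma_x^2-\nu_x)\Delta_x+\tfrac12(\sigma_k^2-\nu_k)\Delta_k .
\]
Let $\Psi$ be the Gaussian smoothing with variances $h^2\nu_x$ and $h^2\nu_k$, and define
\begin{equation}\label{QN}
Q_N=\sum_{2j+|\alpha|\le N}\frac{h^{2j+2|\alpha|}}{j!\,\alpha!}(\Gamma^jY^\alpha\Psi L)\,\partial_z^\alpha .
\end{equation}
For $\mu=1$ this is $P_N$. Let $\#$ denote the Moyal product, so that $L\#W^\eps[f,g]=W^\eps[\Op(L)f,g]$. The error at $z$ over Hilbert--Schmidt data is
\[
\delta_z(L,Q)=\eps^n\sup\big\{|\Phi(L\#F)(z)-Q\Phi F(z)|:\ F\in\Sc(\R^{2n}),\ \|F\|_2\le\eps^{-n/2}\big\}.
\]
Since $\|W^\eps[f,f]\|_2=\eps^{-n/2}\|f\|_2^2$, we have $E_\infty\le\sup_z\delta_z$.

\begin{theorem}[The best differential approximation]\label{T6}
Let $\eps,\sigma_x,\sigma_k>0$ and $L\in\Sc'(\R^{2n})$.
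\begin{itemize}
\item[(a)] Theorem \ref{T1} and the conclusion of Theorem \ref{T5}(a) hold with $Q_N$ in place of $P_N$.
\item[(b)] At every $z$, the operator $Q_N$ minimizes $\delta_z(L,Q)$ over $\mathcal D_N$.
\item[(c)] Let $(1+|x|)^{-M}V\in L^2(\R^n)$ for some $M$, and let $\gamma_x$ be the Gaussian measure with mean $x$ and covariance $h^2\nu_xI$. Then
\[
\delta_{(x,k)}(V,Q_N)=\mu^{-n/2}\dist_{L^2(\gamma_x)}(V,\mathcal P_N).
\]
Consequently, for $0\le m\le N+1$ and with $|\nabla^mV|^2=\sum_{i_1,\dots,i_m}|\partial_{i_1}\cdots\partial_{i_m}V|^2$,
\begin{equation}\label{sharp}
\sup_z\delta_z(V,Q_N)\le\mu^{-n/2}\sqrt{\frac{(N+1-m)!}{(N+1)!}}\ \Big(\frac{\eps\nu_x}{4\pi}\Big)^{m/2}\big\||\nabla^mV|\big\|_\infty .
\end{equation}
Equality holds if $m=N+1$ and $V\in\mathcal P_{N+1}$.
\end{itemize}
\end{theorem}

\subsection{Proofs and organization of the paper}

Section \ref{S2} removes $\eps$ by scaling and collects standard facts. Section \ref{S3} contains the exact calculus and the estimates for SWTs that we need. Theorems \ref{T1} and \ref{T4} are the two cases of Theorem \ref{core} in Section \ref{S4}. The lower bound is obtained by testing an arbitrary $Q$ on data whose SWT vanishes to a prescribed order at a moving point. Theorems \ref{T2} and \ref{T3} and Corollary \ref{Cor} are proved in Section \ref{S5}, and Theorems \ref{T5} and \ref{T6} in Section \ref{S6}.

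\section{Definitions and notations}\label{S2}

Put $x=h\lambda x'$, $k=h\lambda^{-1}k'$, $f'(x')=(h\lambda)^{n/2}f(x)$ and $a(z')=L(z)$. Then $W^\eps[f,g](z)=h^{-2n}W^{4\pi}[f',g'](z')$, and both smoothing variances become $\mu$. The operators (\ref{PN}) and (\ref{QN}) keep their form, and $E_p$, $E_p'$, $\delta_z$ and $\|\cdot\|_{(r)}$ keep their values. The components of $hY$ become those of the new $Y$, multiplied by $\lambda^{\pm1}$. Unless stated otherwise we therefore work in the \emph{reduced variables}
\[
\eps=4\pi,\qquad h=\lambda=1,\qquad\sigma_x^2=\sigma_k^2=\mu ,
\]
and write $W$ for $W^{4\pi}$. Constants may depend on $n,N,p,\sigma_x,\sigma_k$ and $\chi$.

Let $G_t(z)=(2\pi t)^{-n}e^{-|z|^2/2t}$, so that $\Phi F=G_\mu*F$. We put
\[
\nu=\tfrac12(\mu+\mu^{-1}),\qquad J(x,k)=(k,-x),\qquad e_\xi(z)=e^{i\xi\cdot z},\qquad\tau_yF=F(\cdot-y).
\]
The dot product is bilinear, and the Fourier transform is normalized from now on by $a=\int\hat a(\xi)e_\xi\,d\xi$. We write $I_j=j+[0,1)^{2n}$, and $\|c\|_\ul$ for the supremum of $\|c\|_{L^p(I)}$ over all translates $I$ of $I_0$. We use the elementary inequality
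\begin{equation}\label{sob}
\sup_I|u|\le C\sum_{|\gamma|\le2n}\|\partial^\gamma u\|_{L^1(I)} .
\end{equation}

The following facts are standard, see \cite{Fol}. We have $W[f,g]\#a=W[f,\Op(\bar a)g]$ and
\begin{equation}\label{plane}
e_\xi\#F=e_\xi\,F(\cdot+J\xi),\qquad F\#e_\xi=e_\xi\,F(\cdot-J\xi).
\end{equation}
The unitary operators $U_y=\Op(e_{Jy/2})$ satisfy $W[U_yf,U_yg]=\tau_yW[f,g]$ and $U_y\Op(a)U_y^*=\Op(\tau_ya)$. Moyal's identities read
\begin{equation}\label{moyal}
\int W[f,g]\,W[f_1,g_1]=(4\pi)^{-n}\langle f,g_1\rangle\langle f_1,g\rangle,\qquad
\int|\langle f,U_yg\rangle|^2dy=(4\pi)^n\|f\|_2^2\|g\|_2^2 .
\end{equation}
We take $\varphi_y=U_y\varphi_0$, where $W[\varphi_0,\varphi_0]=G_1$, and put $\T u(y)=\langle u,\varphi_y\rangle$. Then $|\langle\varphi_y,\varphi_z\rangle|=e^{-|y-z|^2/8}$, and for $g\in\Sc$, $u\in\Sc'$,
\begin{equation}\label{repr}
g=(4\pi)^{-n}\int\T g(y)\varphi_y\,dy,\qquad|\T u|\le C\,G_4*|\T u| .
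\end{equation}
Hence $\|\T u\|_{r_2}\le C\|\T u\|_{r_1}$ and $\|a\|_{(r_2)}\le C\|a\|_{(r_1)}$ for $r_1\le r_2$. The norms $\|a\|_{(r)}$ are translation invariant.

Let $\psi_A$, $A\in\mathbb N_0^n$, be the normalized Hermite functions with $\psi_0=\varphi_0$. The map $f\otimes\bar g\mapsto W[f,g]$ extends to an automorphism of $\Sc(\R^{2n})$. So every $F\in\Sc(\R^{2n})$ has an expansion
\begin{equation}\label{herm}
F=\sum c_{AB}W[\psi_A,\psi_B],
\end{equation}
convergent in $\Sc$, with rapidly decreasing coefficients that depend continuously on $F$. In particular $|F|_*=\sum|c_{AB}|$ is a continuous norm on $\Sc$. Finally, on the products of a fixed Gaussian with polynomials of degree at most $m$, every Schwartz seminorm satisfies
\begin{equation}\label{osc}
|F|_{\Sc}\le C(1+m)^C\|F\|_2 .
\end{equation}
Indeed these products are spanned by the first $m+1$ eigenspaces of a harmonic oscillator.

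\section{Smoothed Wigner calculus}\label{S3}

\subsection{Explicit formulation}

The symbols of $Y=\mu\nabla-iJ\nabla$ and of $\bar Y=\mu\nabla+iJ\nabla$ are
\begin{equation}\label{zeta}
\zeta(\xi)=i\mu\xi+J\xi,\qquad\zeta'(\xi)=i\mu\xi-J\xi,\qquad\text{and}\qquad
\frac{\zeta\cdot\zeta}{4\mu}=\frac{\zeta'\cdot\zeta'}{4\mu}=\frac{\nu-\mu}2|\xi|^2 .
\end{equation}
Our starting point is \cite[Theorem 1.4]{AMP}, which takes the following form.

\begin{lemma}[Exact calculus]\label{exact}
Let $a\in\Sc'$ and $F\in\Sc$, and let $w=\Phi F$, which is entire. Then
\begin{equation}\label{calc}
\Phi(a\#F)(z)=\int\hat a(\xi)\,e^{i\xi\cdot z-\mu|\xi|^2/2}\,w(z+\zeta(\xi))\,d\xi ,
\end{equation}
as a pairing of $\hat a$ with a Schwartz function. The same holds for $\Phi(F\#a)$, with $\zeta'$.
\end{lemma}

\pf{} We have $G_\mu(u)e^{-i\xi\cdot u}=e^{-\mu|\xi|^2/2}G_\mu(u+i\mu\xi)$. By (\ref{plane}),
\[
\Phi(e_\xi\#F)(z)=e^{i\xi\cdot z}\int e^{-i\xi\cdot u}G_\mu(u)F(z-u+J\xi)\,du=e^{i\xi\cdot z-\mu|\xi|^2/2}w(z+\zeta(\xi)).
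\]
The middle expression is a Schwartz function of $\xi$ that depends continuously on $F$. We pair it with $\hat a$.\fin

To treat products and commutators together, fix $\kappa\in\{0,1\}$ and put
\[
M_aF=a\#F-\kappa\,F\#a,\qquad Z_\alpha=Y^\alpha-\kappa\bar Y^\alpha,\qquad y_\alpha=\zeta^\alpha-\kappa\,\zeta'^\alpha .
\]
Thus $y_\alpha(\xi)$ is the symbol of $Z_\alpha$.

\begin{lemma}[Ellipticity]\label{alg}
The polynomials $y_\beta$, $|\beta|=N+1$, have no common zero in $\R^{2n}\setminus\{0\}$. If $\kappa=1$, the ideal they generate contains $\zeta^\gamma$ and $\zeta'^\gamma$ for all $|\gamma|=N+2$.
\end{lemma}

\pf{} For $\kappa=0$ use $\im\zeta=\mu\xi$. Let $\kappa=1$. In the coordinates $\xi_\pm=\xi_x\mp i\xi_k$ we have $\zeta_\pm=i(\mu\pm1)\xi_\pm$ and $\zeta'_\pm=i(\mu\mp1)\xi_\pm$. The span of the $y_\beta$ consists of the differences $P(\zeta)-P(\zeta')$ with $P$ homogeneous of degree $N+1$. With $q=\frac{\mu-1}{\mu+1}$ and $0^0=1$, it is therefore spanned by
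\[
\xi_+^A\xi_-^B,\qquad|A|+|B|=N+1,\quad q^{|A|}\ne q^{|B|}.
\]
The list contains all monomials of degree $N+1$ in $\xi_+$ alone or in $\xi_-$ alone. This proves the first claim. It also proves the second when $\mu=1$, because then $\zeta$ depends only on $\xi_+$ and $\zeta'$ only on $\xi_-$.

If $\mu\neq1$, the condition is $|A|\ne|B|$. From a mixed monomial of degree $N+2$ we can remove a factor of either type. The two resulting values of $|A|-|B|$ differ by $2$, so one is nonzero. Hence the ideal contains all monomials of degree $N+2$.\fin

\subsection{Estimates for smoothed Wigner transforms}

\begin{lemma}[Schwartz kernels]\label{ker}
Let $K\in\Sc(\R^{2n})$, $\|f\|_2,\|g\|_2\le1$ and $b\in\Sc'$, and let $c$ be measurable. Then
\[
\|K*W[f,g]\|_p\le C|K(-\,\cdot)|_*,\qquad
\|c\,(K*W[f,g])\|_p\le C_K\|c\|_\ul,\qquad
\|K*b\|_\infty\le C_K\|b\|_{(r)} .
\]
\end{lemma}

\pf{} Expand $K(-\,\cdot)$ as in (\ref{herm}). For $X\in\Sc'$ this gives
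\[
K*X(z)=\sum c_{AB}\int X\,W[U_z\psi_A,U_z\psi_B].
\]
For $X=W[f,g]$ the integral is $(4\pi)^{-n}\langle f,U_z\psi_B\rangle\langle U_z\psi_A,g\rangle$. By (\ref{moyal}) it is bounded in $L^1\cap L^\infty$, uniformly in $A,B$. This is the first estimate. Applied with $p=1$ to the derivatives of $K$, it gives $\sum_j\sup_{I_j}|K*W[f,g]|\le C_K$ by (\ref{sob}), and the second estimate follows.

For $X=b$ the integral is $\langle\Op(b)U_z\psi_A,U_z\psi_B\rangle$. By (\ref{repr}) it is at most $C\|b\|_{(\infty)}\|\T\psi_B\|_1$. The last factor grows polynomially in $B$, by (\ref{osc}).\fin

\begin{lemma}[Recovering a function from its SWTs]\label{rec}
For $t>0$ and $u\in\Sc'(\R^n)$,
\[
\sup_{g\in\Sc,\ \|g\|_2\le1}\|G_t*W[u,g]\|_p\asymp\|\T u\|_r ,
\]
with constants depending on $n,p,t$.
\end{lemma}

\pf{} Let $q=\frac{t-1}{t+1}\in(-1,1)$ and $c_t=(2\pi(1+t))^{-n}$. Mehler's formula says that $\Op(G_t)\psi_A=c_tq^{|A|}\psi_A$, see \cite{CG}. Hence $\Op(G_t)\varphi_v=c_te^{-(1-q^2)|v|^2/8}\varphi_{qv}$. Since $G_t*W[u,g](z)=\langle u,U_z\Op(G_t)U_z^*g\rangle$, we get
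\begin{equation}\label{coh}
|G_t*W[u,\varphi_y](z)|=c_t\,e^{-(1-q^2)|y-z|^2/8}\,|\T u(z+q(y-z))| .
\end{equation}
By (\ref{repr}),
\[
|G_t*W[u,g](z)|\le C\int e^{-(1-q^2)|v|^2/8}\,|\T g(z+v)|\,|\T u(z+qv)|\,dv .
\]
The $L^p$ norm of this is at most $C\|\T g\|_{\max(2,p)}\|\T u\|_r\le C\|g\|_2\|\T u\|_r$.

Conversely, call the supremum $\Sigma$. For $p=\infty$ take $y=z$ in (\ref{coh}). For $p<\infty$ take finite sums $g=\sum_{j\in\mathbb Z^{2n}}\pm d_j\varphi_j$, which satisfy $\|g\|_2\le C\|d\|_{\ell^2}$ by Schur's test. By convexity, the average of $|\sum\pm t_j|^p$ over all signs is at least $\max|t_j|^p$. Therefore
\[
\int\max_j|d_j|^p\,|G_t*W[u,\varphi_j](z)|^p\,dz\le C\Sigma^p\|d\|_{\ell^2}^p .
\]
The cubes $j+(1-q)^{-1}I_0$ have bounded overlap, and $z\mapsto z+q(j-z)$ maps the $j$th of them onto $I_j$. With $b_j=\|\T u\|_{L^p(I_j)}$, (\ref{coh}) thus gives $\|(d_jb_j)\|_{\ell^p}\le C\Sigma\|d\|_{\ell^2}$. The multipliers from $\ell^2$ to $\ell^p$ form $\ell^r$, so $\|b\|_{\ell^r}\le C\Sigma$. Finally (\ref{repr}) gives $\sup_{I_i}|\T u|\le C\sum_je^{-|i-j|}b_j$, and so $\|\T u\|_r\le C\Sigma$.\fin

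\section{Finite-order approximations}\label{S4}

In this section $a\in\Sc'(\R^{2n})$, and $a$ is real if $\kappa=1$. For $Q\in\mathcal D_N$ put
\begin{align*}
R_{a,Q}F&=\Phi M_aF-Q\Phi F, & E(a,Q)&=\sup_{\|f\|_2,\|g\|_2\le1}\|R_{a,Q}W[f,g]\|_p,\\
P^a&=\sum_{|\alpha|\le N}\frac{Z_\alpha\Phi a}{\alpha!}\,\partial^\alpha, & \K(a)&=\max_{|\beta|=N+1}\|Z_\beta a_\lo\|_\infty+\|a_\hi\|_{(r)},
\end{align*}
where $f,g\in\Sc$.

\begin{theorem}[Two-sided estimate]\label{core}
We have $E(a,P^a)\le C\K(a)$, and $\K(a)\le CE(a,Q)$ for every $Q\in\mathcal D_N$.
\end{theorem}

By polarization, restricting the supremum to $f=g$ changes $E$ by a factor of at most $2$. So the case $\kappa=0$ is Theorem \ref{T1}. For $\kappa=1$ we have $M_aW[f,f]=2i\im W[\Op(a)f,f]$ and $Z_\alpha a=2i\im Y^\alpha a$, so this case is Theorem \ref{T4}.

\subsection{The upper bound}

\begin{lemma}[Low frequencies]\label{low}
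If $\operatorname{supp}\hat a\subset\operatorname{supp}\chi$, then $E(a,P^a)\le C\max_{|\beta|=N+1}\|Z_\beta a\|_\infty$.
\end{lemma}

\pf{} Let first $\kappa=0$. Choose $\chi_1\in C_c^\infty$ equal to $1$ near $\operatorname{supp}\chi$. In (\ref{calc}) expand $w(z+\zeta)$ to order $N$ in $\zeta$, with integral remainder. The Taylor polynomial gives $P^aw$, and the remainder gives
\[
R_{a,P^a}F(z)=\sum_{|\beta|=N+1}\int(Y^\beta a)(z-u)\,\big(K_\beta(u,\cdot)*F\big)(z)\,du ,
\]
where
\[
K_\beta(u,v)=\frac{N+1}{(2\pi)^{2n}\beta!}\int e^{i\xi\cdot u-\mu|\xi|^2/2}\chi_1(\xi)\int_0^1(1-\theta)^N(\partial^\beta G_\mu)(v+\theta\zeta(\xi))\,d\theta\,d\xi .
\]
Since $\xi$ ranges over a compact set, $K_\beta\in\Sc(\R^{4n})$. Thus $\int|K_\beta(u,-\,\cdot)|_*\,du<\infty$, and Lemma \ref{ker} gives the claim.

For $\kappa=1$ apply this argument to $a\#F$ and to $F\#a$, with $N+1$ in place of $N$. The remainders are controlled by $\|Y^\gamma a\|_\infty$ and $\|\bar Y^\gamma a\|_\infty$, $|\gamma|=N+2$. By Lemma \ref{alg} and Bernstein's inequality these are at most $C\max\|Z_\beta a\|_\infty$. The additional terms of order $N+1$ have coefficients $\Phi Z_\beta a/\beta!$, and Lemma \ref{ker} gives the same bound for them.\fin

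Now let $b=a_\hi$, which is real if $a$ is. Lemma \ref{rec} gives
\[
\|\Phi W[\Op(b)f,g]\|_p\le C\|b\|_{(r)}\|f\|_2\|g\|_2 .
\]
For real $b$, the other term $\Phi W[f,\Op(b)g]$ is the conjugate of $\Phi W[\Op(b)g,f]$. The coefficients of $P^b$ are convolutions of $b$ with Schwartz functions, so Lemma \ref{ker} bounds $P^b\Phi W[f,g]$ in the same way. Hence $E(b,P^b)\le C\|b\|_{(r)}$. Together with Lemma \ref{low} for $a_\lo$, this proves $E(a,P^a)\le C\K(a)$.

\subsection{The lower bound}

\begin{lemma}[Reading off the coefficients]\label{read}
Let $Q=\sum_{|\alpha|\le N}c_\alpha\partial^\alpha$. Then
\begin{align}
\max_{|\beta|=N+1}\|Z_\beta G_\nu*a\|_\ul&\le CE(a,Q),\label{r1}\\
\max_{|\alpha|\le N}\|c_\alpha\|_\ul&\le CE(a,Q)+C\max_{|\gamma|\le N}\|\partial^\gamma G_\nu*a\|_\ul .\label{r2}
\end{align}
\end{lemma}

\pf{} Write $R=R_{a,Q}$ and $E=E(a,Q)$. For fixed $z$, the functional $F\mapsto RF(z)$ is continuous on $\Sc$. By (\ref{herm}), $\|R\tau_yF\|_p\le E|F|_*$ for all $F\in\Sc$ and all $y$. Let $z$ lie in a unit cube $I$. Applying (\ref{sob}) to the smooth function $y\mapsto(R\tau_yF)(z)$, we find
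\[
|(R\tau_zF)(z)|\le C\sum_{|\gamma|\le2n}\int_I|(R\tau_y\partial^\gamma F)(z)|\,dy .
\]
Minkowski's inequality gives
\begin{equation}\label{diag}
\|z\mapsto(R\tau_zF)(z)\|_\ul\le C_FE .
\end{equation}

Let $w_\beta(z)=z^\beta e^{-z\cdot z/4\mu}$. Its Fourier transform is a polynomial times $e^{-\mu|\xi|^2}$, so $w_\beta=\Phi F_\beta$ with $F_\beta\in\Sc$. By (\ref{zeta}), $e^{-\mu|\xi|^2/2}w_\beta(\zeta)=\zeta^\beta e^{-\nu|\xi|^2/2}$, and likewise for $\zeta'$. Lemma \ref{exact} therefore yields
\[
(R\tau_zF_\beta)(z)=(Z_\beta G_\nu*a)(z)-\sum_{|\alpha|\le N}\partial^\alpha w_\beta(0)\,c_\alpha(z).
\]
Here $\partial^\alpha w_\beta(0)=0$ unless $\alpha\ge\beta$, and $\partial^\beta w_\beta(0)=\beta!$. For $|\beta|=N+1$ the sum vanishes, and (\ref{diag}) is (\ref{r1}). The equations with $|\beta|\le N$ form an invertible triangular system for the $c_\alpha$, which gives (\ref{r2}).\fin

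\pf{ of the lower bound in Theorem \ref{core}} Assume $E=E(a,Q)<\infty$.

\emph{Step 1: low frequencies.} The function $Z_\beta a_\lo$ is obtained from $Z_\beta G_\nu*a$ by the multiplier $\chi(\xi)e^{\nu|\xi|^2/2}\in C_c^\infty$. Convolution with a Schwartz function maps $L^p_\ul$ into $L^\infty$. So (\ref{r1}) gives $\|Z_\beta a_\lo\|_\infty\le CE$ for $|\beta|=N+1$. Put $b=a_\hi$ and $Q'=Q-P^{a_\lo}$. By Lemma \ref{low}, $E(b,Q')\le CE$.

\emph{Step 2: removing the differential operator.} For $|\gamma|\le N$,
\[
\partial^\gamma G_\nu*b=\sum_{|\beta|=N+1}m_{\gamma\beta}(D)\,(Z_\beta G_\nu*a),\qquad
m_{\gamma\beta}=\frac{(i\xi)^\gamma(1-\chi)\,\overline{y_\beta}}{\sum_{|\beta'|=N+1}|y_{\beta'}|^2}.
\]
By Lemma \ref{alg}, $m_{\gamma\beta}$ is smooth, and it is homogeneous of degree at most $-1$ for large $\xi$. Its dyadic piece at $|\xi|\sim2^j$ has a kernel of $L^1$ norm $O(2^{-j})$. So $m_{\gamma\beta}(D)$ is bounded on $L^p_\ul$, and $\|\partial^\gamma G_\nu*b\|_\ul\le CE$. By (\ref{r2}) for the pair $(b,Q')$, the coefficients of $Q'$ are $O(E)$ in $L^p_\ul$. Lemma \ref{ker} then bounds $Q'\Phi W[f,g]$, and we obtain
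\begin{equation}\label{free}
\|\Phi M_bW[f,g]\|_p\le CE\,\|f\|_2\|g\|_2 .
\end{equation}
If $\kappa=0$, Lemma \ref{rec} with $u=\Op(b)f$ gives $\|b\|_{(r)}\le CE$, and we are done.

\emph{Step 3: commutators.} Let $\kappa=1$, $B=\Op(b)$, $|y|\le1$ and $\xi=Jy/2$. Then
\[
W\big[[B,U_y]f,g\big]=M_bW[U_yf,g]-e_\xi\#M_bW[f,g].
\]
Convolve with $G_{2\mu}=G_\mu*G_\mu$. The first term on the right is controlled by (\ref{free}). For the second, write $e_{-\xi}G_{2\mu}=K_\xi*G_\mu$. The multiplier of $K_\xi$ is $\eta\mapsto e^{-\mu|\eta+\xi|^2+\mu|\eta|^2/2}$, so $\|K_\xi\|_1\le C$. By (\ref{plane}), for $X\in\Sc'$,
\[
|G_{2\mu}*(e_\xi\#X)(z)|=|(K_\xi*\Phi X)(z+J\xi)| ,
\]
and (\ref{free}) applies again. Now use Lemma \ref{rec} with $t=2\mu$. Since $[B,U_y]=\Op(b-\tau_yb)U_y$, it gives $\|b-\tau_yb\|_{(r)}\le CE$ for $|y|\le1$. By translation invariance and the triangle inequality,
\[
\|b-\tau_yb\|_{(r)}\le CE\,(1+|y|)\qquad\text{for all }y .
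\]
Choose $K\in\Sc$ with $\int K=1$ and $\hat K$ supported in $|\xi|\le\frac12$. Then $K*b=0$, so $b=\int K(y)(b-\tau_yb)\,dy$. Hence $\|b\|_{(r)}\le CE$.\fin

\section{The semiclassical regime}\label{S5}

\pf{ of Theorem \ref{T2}} In reduced variables, $\omega_\rho$ is, up to a constant factor, the supremum of $\dist_{L^\rho(I)}(V,\mathcal P_N)$ over the cubes $I\subset\R^n$ of a fixed side length. Each $Y^\beta V_\lo$ is a nonzero multiple of a derivative of $V_\lo$ of order $|\beta|$, and all these derivatives occur. Also
\[
\|V_\hi\|_{(2)}=\|V_\hi\|_\infty,\qquad\|V_\hi\|_{(\infty)}=\sup_z\|V_\hi\varphi_z\|_2\asymp\sup_I\|V_\hi\|_{L^2(I)} .
\]
Since $\|\cdot\|_{(r)}$ is monotone in $r$ up to constants, it suffices to show that, for $\rho=2,\infty$,
\begin{equation}\label{camp}
\omega_\rho\asymp\|\nabla^{N+1}V_\lo\|_\infty+\sup_I\|V_\hi\|_{L^\rho(I)} .
\end{equation}
Taylor polynomials of $V_\lo$ show that $\omega_\rho$ is at most a constant times the right side.

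Conversely, let $P_I$ be a best approximation to $V$ on $I$. If $I'$ overlaps $I$ in at least half of its volume, equivalence of norms on $\mathcal P_N$ gives $|P_I(x)-P_{I'}(x)|\le C\omega_\rho(1+\dist(x,I))^N$. Summing along a chain of such cubes, we get
\[
\|V-P_I\|_{L^\rho(I+v)}\le C\omega_\rho\,(1+|v|)^{N+1}.
\]
Now $V_\lo=K*V$, where $K\in\Sc(\R^n)$ reproduces polynomials. So $V_\lo-P_I=K*(V-P_I)$, and this function and its derivatives of order $N+1$ are $O(\omega_\rho)$ on $I$. Since $V_\hi=(V-P_I)-(V_\lo-P_I)$, (\ref{camp}) follows.\fin

\noindent{\bf Remark:} The dependence on $p$ is genuine. For $V=1/|x|$ in $\R^3$ we have $\omega_2(V,h)=c/h$, while $\omega_\infty(V,h)=\infty$.\medskip

\pf{ of Corollary \ref{Cor}} We use the original variables. We have $H_\hi=V_\hi$, and $Y^\beta H_\lo=Y^\beta V_\lo$ for $|\beta|\ge3$. If $\beta$ has exactly one unit in its $k$ components, then $Y^\beta V_\lo$ is a nonzero imaginary multiple of a derivative of $V_\lo$, and every derivative of order $N+1$ arises in this way. So $\K_1'(H)\asymp\K_1(V)$ for $N\ge2$, and Theorems \ref{T2} and \ref{T4} apply.

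If $\rho_1\to0$ along a sequence $\eps\to0$, Theorem \ref{T4} gives $\im Y^\beta H=0$ for $|\beta|=2$. In particular $\sigma_x^2\partial_{x_i}\partial_{x_j}H=\sigma_k^2\partial_{k_i}\partial_{k_j}H=\sigma_k^2\delta_{ij}$.\fin

For general symbols we need an $L^2$ bound. Estimates of this kind are known, see \cite{Bou}; we include the short proof.

\begin{lemma}[Band-limited symbols]\label{band}
In reduced variables, if $R\ge1$ and $\hat b$ is supported in $|\xi|\le R$, then $\|b\|_{(2)}\le CR^n\|b\|_\infty$.
\end{lemma}

\pf{} By (\ref{moyal}) and (\ref{repr}) it suffices to bound the integral operator on $L^2(\R^{2n})$ with kernel $\mathcal M(z,z')=\langle\Op(b)\varphi_{z'},\varphi_z\rangle$. We have
\[
\big|\mathcal M(y-\tfrac v2,y+\tfrac v2)\big|=\Big|\int b(u)\,G_1(u-y)\,e^{iu\cdot Jv/2}du\Big| .
\]
Let $l=2n+1$. Plancherel's theorem and Bernstein's inequality give, for each $y$,
\[
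\int\big|\mathcal M(y-\tfrac v2,y+\tfrac v2)\big|^2(1+|v|/R)^{2l}\,dv\le C\|b\|_\infty^2 .
\]
On $RI_i\times RI_j$ the midpoint $y$ ranges over a cube of side $R$, and $1+|v|/R\ge c(1+|i-j|)$. This block therefore has Hilbert--Schmidt norm at most $CR^n(1+|i-j|)^{-l}\|b\|_\infty$. Schur's test for the blocks finishes the proof.\fin

\pf{ of Theorem \ref{T3}} In the original variables write $S_hL=L_\lo$. Consider the condition that, for some $h_0>0$,
\begin{equation}\label{star}
\max_{|\beta|=N+1}\|Y^\beta S_hL\|_\infty\le Ch^{s-N-1},\qquad0<h\le h_0 .
\end{equation}
The function $(S_{h/2}-S_h)L$ has its spectrum in an annulus $|\xi|\asymp1/h$. On that annulus we invert the elliptic system $(Y^\beta)$ as in Step 2 above. The resulting kernels have $L^1$ norm $Ch^{N+1}$, by scaling. So (\ref{star}) implies
\begin{equation}\label{dy}
\|(S_{h/2}-S_h)L\|_\infty\le Ch^s,\qquad0<h\le h_0 .
\end{equation}
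If $s<N+1$, this gives $L-S_{h_0}L\in\mathcal C^s$, and hence $L\in\Lambda_N^s$. If $s=N+1$, letting $h\to0$ in (\ref{star}) gives the same conclusion. Conversely, every $L\in\Lambda_N^s$ satisfies (\ref{star}). Indeed, the $S_h$ are uniformly bounded on $L^\infty$, and $\|\nabla^{N+1}S_hu\|_\infty\le Ch^{s-N-1}\|u\|_{\mathcal C^s}$ for $s<N+1$.

(a) By Theorem \ref{T1} the hypothesis implies (\ref{star}).

(b) The first term of $\K_p(L)$ is $O(h^s)$ by (\ref{star}). Write $L_\hi=\sum_{j\ge0}(S_{2^{-j-1}h}-S_{2^{-j}h})L$. In reduced variables the $j$th term has spectrum in $|\xi|\le C2^j$. By (\ref{dy}) and Lemma \ref{band},
\[
\|L_\hi\|_{(r)}\le C\|L_\hi\|_{(2)}\le C\sum_{j\ge0}2^{jn}(2^{-j}h)^s\le Ch^s\qquad\text{if }s>n .
\]
For a potential the terms are multiplication operators, so the factor $2^{jn}$ is absent and $s>0$ suffices.

(c) Fix $\eps$ and pass to reduced variables; this is an isomorphism of the Banach space $C_b^n$. Take $0\le\psi\in C_c^\infty(\{|z|<\frac12\})$, $\psi\ne0$. Then $\langle\Op(\psi)\varphi_0,\varphi_0\rangle=\int\psi G_1>0$. The symbols
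\[
b_j=e_j\#\psi=e_j\,\psi(\cdot+Jj),\qquad j\in\mathbb Z^{2n},
\]
have disjoint supports. Since $\Op(e_j)$ is unitary, $\|\Op(b_j)\varphi_0\|_2=\|\Op(\psi)\varphi_0\|_2>0$. The sums $b=\sum_{0<|j|\le M}\pm|j|^{-n}b_j$ are bounded in $C_b^n$, uniformly in $M$ and in the signs. The average of $\|\Op(b)\varphi_0\|_2^2$ over the signs is a positive multiple of $\sum_{0<|j|\le M}|j|^{-2n}$, which tends to infinity.

Taking real and imaginary parts, we see that the functionals $L\mapsto\langle\Op(L)f,\varphi_0\rangle$, with $f\in\Sc$ and $\|f\|_2\le1$, are not uniformly bounded on real $C_b^n$. By the Banach--Steinhaus theorem, $\|L\|_{(\infty)}=\infty$ on a residual set. Choose $L$ in the intersection of these sets for all $\eps_j$. Lemma \ref{band} gives $\|L_\lo\|_{(\infty)}<\infty$. So $\|L_\hi\|_{(r)}=\infty$ for every $r$, and Theorem \ref{T1} applies.

(d) By Theorem \ref{T1}, $\|Y^\beta S_hL\|_\infty\to0$ along a sequence $h\to0$. Hence $Y^\beta L=0$ for $|\beta|=N+1$. By ellipticity $\hat L$ is supported at the origin. So $L$ is a polynomial, $L_\hi=0$ and $\K_p(L)=0$.\fin

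\section{Approximations of high order}\label{S6}

We return to reduced variables, with $\kappa=0$. By translation covariance it suffices to work at $z=0$. All convergence estimates below involve only continuous seminorms of $F$ and a continuity bound for $a$, so they are locally uniform in $z$.

Define $\Theta_a\in\Sc'(\R^{2n})$ by $\Phi(a\#F)(0)=\int\Theta_aF$. Let $\mathcal H_N$ be the space of products of $G_\mu$ with polynomials of degree at most $N$, and let $\Pi_N$ be the orthogonal projection of $L^2(\R^{2n})$ onto it. The functionals $F\mapsto Q\Phi F(0)$, $Q\in\mathcal D_N$, are exactly those with a density in $\mathcal H_N$. We define the Hermite polynomials of variance $t$ by
\[
e^{v\cdot\theta-t\,\theta\cdot\theta/2}=\sum_\alpha\mathrm{He}^t_\alpha(v)\,\theta^\alpha/\alpha! ,
\]
and write $g_t$ for the centred Gaussian density of covariance $tI$ on $\R^n$.

\begin{lemma}[Potentials and Gaussian norms]\label{gauss}
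If $(1+|x|)^{-M}V\in L^2$, then
\[
\dist_{L^2}(\Theta_V,\mathcal H_N)=(4\pi\mu)^{-n/2}\dist_{L^2(g_\nu dx)}(V,\mathcal P_N).
\]
\end{lemma}

\pf{} For $V=e^{i\xi\cdot x}$, (\ref{plane}) gives $\Theta_V=e^{i\xi\cdot x}G_\mu(x,k+\xi)$. By linearity and continuity in $\Sc'$, for any $V$,
\[
\int e^{-ik\cdot y}\Theta_V(x,k)\,dk=V(x+y)\,g_\mu(x)\,e^{-\mu|y|^2/2}.
\]
The same partial Fourier transform maps $\mathcal H_N$ onto the functions $P(x,y)g_\mu(x)e^{-\mu|y|^2/2}$ with $\deg P\le N$. Let $X,X'$ be independent centred Gaussian vectors with covariances $\frac\mu2I$ and $\frac1{2\mu}I$. Since $\|G_\mu\|_2^2=(4\pi\mu)^{-n}$, Plancherel's theorem gives
\[
\dist(\Theta_V,\mathcal H_N)^2=(4\pi\mu)^{-n}\inf_{\deg P\le N}\mathbb E\,|V(X+X')-P(X,X')|^2 .
\]
Replace $P(X,X')$ by its conditional expectation given $X+X'$. This does not increase the right side, and by Gaussian regression it is a polynomial in $X+X'$ of degree at most $N$. Finally, $X+X'$ has covariance $\nu I$.\fin

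\pf{ of Theorem \ref{T6}} For $F\in\Sc$ and $\theta\in\mathbb C^{2n}$ consider the Bargmann transform
\[
\mathcal BF(\theta)=e^{\theta\cdot\theta/4\mu}\,\Phi F(\theta)=\int F(v)\,G_\mu(v)\,e^{v\cdot\theta/\mu-\theta\cdot\theta/4\mu}\,dv .
\]
Its Taylor coefficients are multiples of $\int F\,\mathrm{He}_\alpha^{\mu/2}G_\mu$. The functions $\mathrm{He}_\alpha^{\mu/2}G_\mu$ form an orthogonal Hermite basis of $L^2$, and those with $|\alpha|\le N$ span $\mathcal H_N$. So $\mathcal B\Pi_NF$ is the Taylor polynomial of $\mathcal BF$ of degree $N$:
\[
\mathcal B\Pi_NF(\theta)=\sum_{2j+|\alpha|\le N}\frac1{j!\,\alpha!}\Big(\frac{\theta\cdot\theta}{4\mu}\Big)^j\theta^\alpha\,\partial^\alpha\Phi F(0).
\]
By (\ref{zeta}) and (\ref{calc}), $\int\Theta_aF=\int\hat a(\xi)e^{-\nu|\xi|^2/2}\mathcal BF(\zeta(\xi))\,d\xi$. The symbols of $\Psi$, $\Gamma$ and $Y$ are $e^{-\nu|\xi|^2/2}$, $\zeta\cdot\zeta/4\mu$ and $\zeta$. Comparison with (\ref{QN}) gives
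\begin{equation}\label{proj}
Q_N\Phi F(0)=\int\Theta_a\,\Pi_NF .
\end{equation}

(a) Hermite expansions of Schwartz functions converge in $\Sc$ faster than any power of $1/N$. So (\ref{proj}) gives the convergence statement. It remains to bound $E_p(a,Q_N)$. The contribution of $a_\hi$ is estimated as for $P_N$, because the coefficients are again convolutions with Schwartz functions. For $a_\lo$, the coefficient of $\partial^\alpha$ in $P_N-Q_N$ is obtained from $a_\lo$ by the multiplier
\[
\frac{\zeta^\alpha}{\alpha!}\,e^{-\nu|\xi|^2/2}\sum_{2j>N-|\alpha|}\frac1{j!}\Big(\frac{\zeta\cdot\zeta}{4\mu}\Big)^j .
\]
This equals $\sum_{|\beta|=N+1}m_\beta\zeta^\beta$ with smooth $m_\beta$, which we may cut off outside a neighbourhood of $\operatorname{supp}\chi$. The coefficient is therefore bounded by $C\max_\beta\|Y^\beta a_\lo\|_\infty$, and Lemmas \ref{ker} and \ref{low} apply.

(b) If $\Theta\in\mathcal H_N$ is the density of $F\mapsto Q\Phi F(0)$, then $\delta_0(a,Q)=(4\pi)^{n/2}\|\Theta_a-\Theta\|_2$. If $\Theta_a\notin L^2$, this is infinite for every $Q$. Otherwise it is least for $\Theta=\Pi_N\Theta_a$, which corresponds to $Q_N$ by (\ref{proj}).

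(c) The identity follows from (b) and Lemma \ref{gauss}. The rest is the classical Gaussian Poincar\'e inequality of order $m$. Let $V=\sum_lV_l$ be the decomposition of $V$ in $L^2(g_\nu dx)$ by Hermite degree. Since $\partial_j\mathrm{He}^\nu_A=A_j\mathrm{He}^\nu_{A'}$, where $A'$ is $A$ with its $j$th entry lowered by one,
\[
\nu^m\int|\nabla^mV|^2g_\nu=\sum_{l\ge m}\frac{l!}{(l-m)!}\|V_l\|^2\ge\frac{(N+1)!}{(N+1-m)!}\sum_{l>N}\|V_l\|^2 .
\]
Undoing the scaling gives (\ref{sharp}). If $m=N+1$ and $V\in\mathcal P_{N+1}$, then $|\nabla^mV|$ is constant and only $l=N+1$ contributes, so equality holds.\fin

\pf{ of Theorem \ref{T5}} (a) Let $\mu\ge1$ and $F\in\Sc$. The terms of order $m$ in $P_N\Phi F(0)$ add up to $\int\hat a\,\phi_m$, where
\[
\phi_m(\xi)=e^{-\mu|\xi|^2/2}\int\hat F(\eta)\,e^{-\mu|\eta|^2/2}\,\frac{(i\eta\cdot\zeta(\xi))^m}{m!}\,d\eta .
\]
Pointwise, $\sum_m\phi_m(\xi)=e^{-\mu|\xi|^2/2}\Phi F(\zeta(\xi))$. By (\ref{calc}) it suffices to show that every Schwartz seminorm of $\phi_m$ decreases rapidly in $m$. By (\ref{osc}) it is enough to do so for $\|\phi_m\|_2$.

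The vectors $\xi$ and $J\xi$ are orthogonal and have the same length. Since $\mu\ge1$,
\[
|\eta\cdot\zeta|^2=\mu^2(\eta\cdot\xi)^2+(\eta\cdot J\xi)^2\le\mu^2|\eta|^2|\xi|^2 .
\]
With $\varpi_m(t)=e^{-t}t^m/m!\le1$ we obtain
\[
|\phi_m(\xi)|\le\varpi_m(\mu|\xi|^2)^{1/2}\int|\hat F(\eta)|\,\varpi_m(\mu|\eta|^2)^{1/2}\,d\eta .
\]
The first factor has squared $L^2$ norm $C(m+n-1)!/m!$, which is polynomial in $m$. The integral is $O(m^{-l/2})$ for every $l$, because $\varpi_m(t)\le t^l(m-l)!/m!$ for $m\ge l$.

(b) Let $\mu<1$, so that $\nu>\mu$. Put
\[
V_m=\sum_{|A|=m}\frac{\partial^A\Phi V(0)}{A!}\,\mathrm{He}_A^\mu .
\]
Since $\Phi\,\mathrm{He}_A^\mu=x^A$, the function $\Phi V_m$ is the homogeneous part of degree $m$ of the Taylor series of $\Phi V$ at $0$. For a polynomial symbol of degree $m$, (\ref{calc}) shows that $P_m$ is exact. Applying this to $V_m$, we find that the operators associated with $V$ satisfy
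\[
(P_m-P_{m-1})\Phi F(0)=\int\Theta_{V_m}F,\qquad\Theta_{V_m}\in\mathcal H_m .
\]
By the hypothesis and polarization, the sesquilinear forms $(f,g)\mapsto\int\Theta_{V_m}W[f,g]$ are pointwise bounded on $\Sc\times\Sc$. By the Banach--Steinhaus theorem for Fr\'echet spaces they are equicontinuous. By (\ref{herm}), a single Schwartz seminorm then bounds $|\int\Theta_{V_m}F|$ for all $m$. Taking $F=\overline{\Theta_{V_m}}$ and using (\ref{osc}), we get $\|\Theta_{V_m}\|_2\le C(1+m)^C$.

The polynomial $\mathrm{He}_A^t$ has leading term $x^A$ and squared norm $A!\,t^{|A|}$ in $L^2(g_tdx)$. Lemma \ref{gauss} therefore gives
\[
(4\pi\mu)^{n/2}\|\Theta_{V_m}\|_2\ge\dist_{L^2(g_\nu dx)}(V_m,\mathcal P_{m-1})=(\nu/\mu)^{m/2}\|V_m\|_{L^2(g_\mu dx)} .
\]
So $\|V_m\|_{L^2(g_\mu dx)}\le C\vartheta^m$ for some $\vartheta<1$. By Mehler's formula, $\sum_A\vartheta^{|A|}|\mathrm{He}_A^\mu(x)|^2/(A!\,\mu^{|A|})$ is locally bounded on $\mathbb C^n$. The Cauchy--Schwarz inequality gives $|V_m(x)|\le C\vartheta^{m/2}$ locally uniformly there. Thus $\sum V_m$ converges to an entire function $U$, and it also converges in $L^2(g_\mu dx)$.

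By construction, $Ug_\mu$ and $Vg_\mu$ have the same pairing $\mu^{|A|}\partial^A\Phi V(0)$ with each $\mathrm{He}^\mu_A$. So all moments of $(U-V)g_\mu$ vanish. Its Fourier transform is entire, hence zero, and $V=U$.\fin

\begin{thebibliography}{99}

\bibitem{AJN} L. Amour, L. Jager and J. Nourrigat, \emph{Composition of states and observables in Fock spaces}, arXiv:1805.00758.

\bibitem{App} D. M. Appleby, \emph{Husimi transform of an operator product}, arXiv:quant-ph/0001103.

\bibitem{AMP} A. G. Athanassoulis, N. J. Mauser and T. Paul, \emph{Coarse-scale representations and smoothed Wigner transforms}, arXiv:0804.0259.

\bibitem{AP} A. Athanassoulis and T. Paul, \emph{Strong phase-space semiclassical asymptotics}, arXiv:1002.1371.

\bibitem{Bou} A. Boulkhemair, \emph{$L^2$ estimates for Weyl quantization}, J. Funct. Anal. 165 (1999).

\bibitem{CG} K. E. Cahill and R. J. Glauber, \emph{Ordered expansions in boson amplitude operators}, Phys. Rev. 177 (1969).

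\bibitem{CP} L. Charles and L. Polterovich, \emph{Sharp correspondence principle and quantum measurements}, arXiv:1510.02450.

\bibitem{DI} Z. Ditzian and K. G. Ivanov, \emph{Strong converse inequalities}, J. Anal. Math. 61 (1993).

\bibitem{Fol} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{HV} Z. Hu and J. A. Virtanen, \emph{IDA and Hankel operators on Fock spaces}, arXiv:2111.04821.

\bibitem{Miz} S. S. Mizrahi, \emph{Quantum mechanics in the Gaussian wave-packet phase space representation}, Physica A 127 (1984).

\bibitem{Sol} M. A. Soloviev, \emph{Integral representations of the star product corresponding to the $s$-ordering of the creation and annihilation operators}, arXiv:1802.04213.

\bibitem{Tat} D. Tataru, \emph{Strichartz estimates for operators with nonsmooth coefficients and the nonlinear wave equation}, Amer. J. Math. 122 (2000).

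\end{thebibliography}

\end{document}
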